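# Broadhurst's digit-extraction theorem from two one-variable identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broadhurst proved that the $d$th hexadecimal digit of $\zeta(3)$, $\zeta(5)$, Catalan's constant and eleven further constants can be computed in time $O(d\log^3d)$ and space $O(\log d)$. We prove the whole theorem from two one-variable identities for $\mathrm{Li}_5$, each verified by comparing residues. The proof uses no two-variable functional equation, no hypergeometric series and no computer algebra.

## 1. The theorem

Let $L=\log2$, let $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$, and put
$$S_n(\nu,\mu)=\sum_{k\ge0}\frac1{16^{\nu k}(8k+\mu)^n},\qquad \nu\in\{1,3,5\},\quad 1\le\mu\le8 .$$

**Theorem** (Broadhurst [5]). *Each constant in row $n$ below is a rational linear combination of the series $S_n(\nu,\mu)$.*
$$\begin{array}{c|l}
n=1&\pi,\quad L\\
n=2&\pi^2,\quad L^2,\quad \pi L,\quad G\\
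n=3&\pi^3,\quad L^3,\quad \pi L^2,\quad \pi^2L,\quad \zeta(3)\\
n=4&\pi^4,\quad L^4,\quad \pi^2L^2\\
n=5&L^5,\quad \pi^2L^3,\quad \pi^4L,\quad \zeta(5)
\end{array}$$
*Consequently the $d$th hexadecimal digit of each can be computed in time $O(d\log^3d)$ and space $O(\log d)$.*

We call $n$ the weight. As in [4, 5], computing the $d$th digit of $c$ means computing $16^{d-1}c$ modulo 1 to any fixed precision. This determines the digit up to the usual ambiguity caused by a long run of 0s or Fs.

**Previous proofs.** Bailey, Borwein and Plouffe [4] found the algorithm and treated $\pi,L,\pi^2,L^2$. Broadhurst obtained the other fourteen constants. He specialized Kummer's four two-variable equations for $\mathrm{Li}_2,\dots,\mathrm{Li}_5$ and processed the results by computer algebra. In weight 5 this gave only three of the four relations needed. He proved the fourth,
$$16\operatorname{Re}\mathrm{Li}_5\big(\tfrac{1+i}2\big)-\tfrac52\mathrm{Li}_5\big(\tfrac12\big)
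=\tfrac{2139}{256}\zeta(5)-\tfrac{343}{11520}\pi^4L+\tfrac5{288}\pi^2L^3-\tfrac1{60}L^5, \tag{1}$$
using transformations and expansions of ${}_3F_2$ series taken from work on Feynman integrals [5, §3.1].

Adegoke [1, 2] derived further explicit formulas from classical functional equations, again weight by weight. In weight 5 he uses the same four relations. Identities such as (1) can now also be verified by machine, using Au's tables of cyclotomic multiple zeta values [3].

**What is new.** The contribution is the proof. A single residue computation (Lemma 1) replaces Kummer's four equations and the whole hypergeometric argument. It shows that two explicit functions vanish to fifth order along a line. All the relations needed in weights 2 to 5 are then Taylor coefficients of these functions at two points.

Checking a polylogarithm identity by an algebraic condition on its arguments goes back to Kummer and was formalized by Zagier [8]. One-variable equations with $S_3$ symmetry were studied by Gangl [6]. Our first identity is essentially the diagonal case of Kummer's equation for $\mathrm{Li}_5$. The second contains cubic arguments, and these supply the missing relation (1). Both are proved here from scratch.

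## 2. Preliminaries

We use the principal branch of $\mathrm{Li}_n(z)=\sum_{k\ge1}z^k/k^n$ on $\mathbb C\setminus[1,\infty)$, and write
$$[z]=\mathrm{Li}_5(z),\qquad w=\tfrac{1+i}2 .$$
We need the rule $z\,\mathrm{Li}_n'(z)=\mathrm{Li}_{n-1}(z)$, the values of $\zeta(2)$ and $\zeta(4)$, and
$$\mathrm{Li}_n(-1)=(2^{1-n}-1)\zeta(n)\ \ (n\ge2),\qquad \operatorname{Re}[\pm i]=-\tfrac{15}{512}\zeta(5),\qquad \operatorname{Im}\mathrm{Li}_3(i)=\tfrac{\pi^3}{32}.$$
We also need the inversion formula [7]: for $z\notin[0,\infty)$,
$$[z]=[1/z]-J(\log(-z)),\qquad J(v)=\tfrac1{360}\big(3v^5+10\pi^2v^3+7\pi^4v\big). \tag{2}$$
It follows by integrating $\mathrm{Li}_1(z)-\mathrm{Li}_1(1/z)=-\log(-z)$ four times against $dz/z$, starting from $z=-1$.

Let $\mathcal B_n$ be the $\mathbb Q(i)$-span of the $S_n(\nu,\mu)$. It is closed under real and imaginary parts, and its real elements are rational combinations of the $S_n(\nu,\mu)$.

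Call $z\in\mathbb Q(i)$ *good* if $z^h=16^{-\nu}$ for some positive $h\mid8$ and some $\nu\in\{1,3,5\}$. For good $z$, splitting the series modulo $h$ gives
$$\mathrm{Li}_n(z)=(8/h)^n\sum_{m=1}^h z^m\,S_n(\nu,8m/h)\in\mathcal B_n. \tag{3}$$
In particular $L=\mathrm{Li}_1(\frac12)$ and $\pi=4\operatorname{Im}\mathrm{Li}_1(w)$ lie in $\mathcal B_1$.

The complexity bound follows from membership in $\mathcal B_n$ by the algorithm of [4]. If $c\in\mathcal B_n$ is real, then $16^{d-1}c$ is a sum of at most 24 series
$$\sum_{k\ge0}\frac{a\,16^{d-1-\nu k}}{b\,(8k+\mu)^n}$$
with fixed integers $a,b$. In each of the $O(d)$ terms with $\nu k<d$, reduce the numerator modulo the denominator by repeated squaring. This takes $O(\log d)$ operations on integers of $O(\log d)$ bits, hence time $O(\log^3d)$. Accumulate the fractions modulo 1 with $O(\log d)$ bits. The remaining terms decay geometrically.

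It remains to show that row $n$ lies in $\mathcal B_n$ for $2\le n\le5$.

## 3. The two identities

For independent variables $x,y$ define
$$Q_\gamma=\Big[\frac{\gamma x}{y^2}\Big]+[-\gamma xy]+\Big[-\frac{x^2}{\gamma y}\Big],$$
$$K=\Big[\frac{x^2}{2y^3}\Big]+\Big[\frac{x}{2y^3}\Big]+\Big[\frac{x^2y}2\Big]+\Big[-\frac{xy^2}2\Big]+\Big[\frac{2x^3}y\Big]+\Big[-\frac{2x^3}{y^2}\Big],$$
and $F_j=f_j(x)+f_j(-x/y)+f_j(-1/y)$, where
$$f_1(z)=81[z]+54[-z]-[z^3],\qquad f_2(z)=-450[z]-270[-z]+\tfrac{45}2[-z^2].$$
Our two sums are
$$\Lambda_1=9Q_1+F_1,\qquad \Lambda_2=9K+Q_4-10Q_2-25Q_{-1/2}-64\,(Q_w+Q_{\bar w})+F_2 .$$
Each has the form $\sum_u c_u[u]$, where every argument is a monomial $u=\gamma x^\alpha y^\beta$ with $\alpha\ge0$. For such a monomial put $\ell(u)=\alpha s+\beta t$, where $s,t$ are indeterminates.

**Lemma 1.** *On the line $y=1+x$,*
$$\sum_u c_u\,\ell(u)^4\,d\log(1-u)=\kappa t^4\,\frac{dx}x+(4\kappa st^3+\rho t^4)\,\frac{dy}y,$$
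*where $(\kappa,\rho)=(54,-81)$ for $\Lambda_1$ and $(\kappa,\rho)=(-270,675)$ for $\Lambda_2$.*

*Proof.* Both sides are linear combinations of forms $dx/(x-x_0)$, so it suffices to compare residues.

Put $(p,q,r)=(x,1,-y)$, so that $p+q+r=0$. Up to inverting arguments, $Q_\gamma$ and $F_j$ are the sums of $[\gamma pq/r^2]$ and $f_j(p/q)$ over the cyclic permutations of $p,q,r$. Likewise $K$ is the sum of $[-p^2q/(2r^3)]$ over all six permutations. Inverting an argument does not change the residues at points with $pqr\ne0$, so there we may use the full $S_3$ symmetry.

The numerators of the functions $1-u$ factor by means of $p+q=-r$ and
$$\begin{aligned}
r^2-pq&=\frac{p^3-q^3}{p-q}=\tfrac12(p^2+q^2+r^2), & r^2-4pq&=(p-q)^2,\\
2r^2+pq&=(r-p)(r-q), & r^2-2pq&=p^2+q^2,\\
2r^3+p^2q&=(r-p)(r^2+q^2), & 2(r^2-wpq)(r^2-\bar wpq)&=(r^2+p^2)(r^2+q^2).
\end{aligned}$$
Thus, up to symmetry, the only factors other than $p,q,r$ are $p-q$, $\ p^2+q^2$ and $p^2+q^2+r^2$.

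Put $a=\ell(p/r)$, $b=\ell(q/r)$ and $T_{mn}=(ma-nb)^4+(na-mb)^4$. The coefficient of $d\log$ of each factor is:
$$\begin{array}{c|c|l}
\Lambda_1&p-q&81(a-b)^4-(3a-3b)^4\\
\Lambda_1&p^2+q^2+r^2&9T_{12}+9(a+b)^4-81T_{10}-81(a-b)^4\\
\Lambda_2&p-q&9T_{23}-25T_{12}+2(a+b)^4-450(a-b)^4\\
\Lambda_2&p^2+q^2&9T_{13}-64T_{12}-10(a+b)^4+360(a-b)^4
\end{array}$$
All four vanish. Indeed, in the basis $a^4+b^4,\ -4(a^3b+ab^3),\ 6a^2b^2$ we have $(a\pm b)^4=(1,\mp1,1)$ and
$$T_{10}=(1,0,0),\quad T_{12}=(17,10,8),\quad T_{13}=(82,30,18),\quad T_{23}=(97,78,72).$$
(This explains the coefficients of $\Lambda_2$: any four symmetric binary quartics are linearly dependent.)

At $x=0$ only $u=1/y$ contributes, and the residue is $\kappa t^4$.

At $y=0$ the argument $u=-x$ contributes $\kappa s^4$, and each argument with $\beta<0$ contributes $c_u\beta\,\ell(u)^4$. For $\Lambda_1$ the total is
$$54s^4-18(s-2t)^4-9(2s-t)^4+108\big((s-t)^4+t^4\big)=216st^3-81t^4 .$$
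For $\Lambda_2$ the terms of $F_2$ with $\beta<0$ cancel, because $450+270=\frac{45}2\cdot2^5$. The total is
$$\begin{aligned}
&-270s^4+324(s-2t)^4+162(2s-t)^4\\
&\qquad-27(2s-3t)^4-27(s-3t)^4-9(3s-t)^4-18(3s-2t)^4=-1080st^3+675t^4 .\qquad\square
\end{aligned}$$

We shall integrate Lemma 1 along the straight segments from $x=0$ to $x=1$ and from $x=0$ to $x=i$, with $y=1+x$. At the endpoints $1$ and $i$ the arguments, in the order written above, are:
$$\begin{array}{c|l|l}
&x=1&x=i\\ \hline
Q_1&\frac14,\ -2,\ -\frac12&\frac12,\ 1-i,\ \bar w\\
Q_4&1,\ -8,\ -\frac18&2,\ 4-4i,\ \bar w/4\\
Q_2&\frac12,\ -4,\ -\frac14&1,\ 2-2i,\ \bar w/2\\
Q_{-1/2}&-\frac18,\ 1,\ 1&-\frac14,\ -\bar w,\ -1+i\\
Q_w&w/4,\ -1-i,\ -\bar w&w/2,\ 1,\ -i\\
Q_{\bar w}&\bar w/4,\ -1+i,\ -w&\bar w/2,\ -i,\ 1\\
K&\frac1{16},\ \frac1{16},\ 1,\ -2,\ 1,\ -\frac12&w/4,\ \bar w/4,\ -w,\ 1,\ -1-i,\ 1\\
x,\ -x/y,\ -1/y&1,\ -\frac12,\ -\frac12&i,\ -w,\ -\bar w
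\end{array}$$
For a given endpoint, call an argument *inner*, *unit* or *outer* according as its modulus there is $<1$, $=1$ or $>1$. By the table, **at each endpoint every inner argument is good, and so is the reciprocal of every outer argument.**

No branch cut is met on the open segments. On both, $|y|$ and $|x/y^2|$ increase strictly, so every argument with $2\alpha+\beta\ge0$ has strictly increasing modulus. The other arguments, namely $x/(2y^3)$ and those of $f_j(-1/y)$, have modulus $<1$. Hence inner and unit arguments stay in the open unit disc.

Outer arguments avoid $[0,\infty)$. On $(0,1)$ their phases are constant and can be read from the table. On $(0,i)$ they are positive multiples of $x/y^2$, $-xy$, $x^2/y$ and $x^3/y$. Their phases are $\frac\pi2-2\eta$, $\ \eta-\frac\pi2$, $\ \pi-\eta$ and $-\frac\pi2-\eta$, where $\eta=\arg y\in(0,\frac\pi4)$.

Now regard $\Lambda_j$ as a function of the independent variables $X=\log x$ and $Y=\log y$, and put
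$$\begin{aligned}
P_1&=-21\zeta(5)+\tfrac{19}{120}\pi^4Y-\tfrac34\pi^2Y^3-\tfrac94XY^4+\tfrac{27}{40}Y^5,\\
P_2&=\tfrac{4185}{32}\zeta(5)-\tfrac{15}{16}\pi^4Y+\tfrac{15}4\pi^2Y^3+\tfrac{15}4(L+3X)Y^4-\tfrac{45}8Y^5 .
\end{aligned}$$

**Lemma 2.** *On both open segments, $\Lambda_j-P_j$ vanishes together with all its partial derivatives in $X,Y$ of order at most 4.*

*Proof.* For $\partial=s\partial_X+t\partial_Y$ we have
$$\partial^k[u]=\ell(u)^k\,\mathrm{Li}_{5-k}(u). \tag{4}$$
Hence $\partial^4\Lambda_j=-\sum c_u\ell(u)^4\log(1-u)$. On the other hand,
$$\partial^4P_j=-\kappa t^4X-(4\kappa st^3+\rho t^4)Y+\text{const}.$$
By Lemma 1, all fourth derivatives of $\Lambda_j-P_j$ are constant along each segment.

Next, every derivative of order $\le4$ tends to 0 as $x\to0$ along the segment. By (4), the terms with $\alpha>0$ contribute $o(1)$, which leaves $f_j(-e^{-Y})-P_j$. Use the values of $\mathrm{Li}_n(\pm1)$, and the equality $\mathrm{Li}_1(1/y)=Y-X$ on the segment. Up to $o(1)$, the derivatives $\partial_Y^kf_j(-e^{-Y})$ are:
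$$\begin{array}{c|ccccc}
&k=0&k=1&k=2&k=3&k=4\\ \hline
j=1&-21\zeta(5)&\frac{19}{120}\pi^4&0&-\frac92\pi^2&-54X\\
j=2&\frac{4185}{32}\zeta(5)&-\frac{15}{16}\pi^4&0&\frac{45}2\pi^2&90L+270X
\end{array}$$
Since $Y\to0$ and $XY\to0$, these agree with $\partial_Y^kP_j$ up to $o(1)$. The derivatives of $P_j$ of order $\le4$ that involve $\partial_X$ also tend to 0.

So the fourth derivatives vanish along the segment. The third derivatives are then constant along it, hence zero, and so on down to order 0. $\square$

Fix an endpoint, and define
$$N_j=P_j+\sum_{u\ \mathrm{outer}}c_u\,J(\log(-u))-\sum_{u\ \mathrm{unit}}c_u[u].$$
Values at the endpoint will mean limits along the segment. These exist for derivatives of order $\le3$, since $\mathrm{Li}_2,\dots,\mathrm{Li}_5$ are continuous on the closed unit disc.

**Corollary.** *For $0\le k\le3$, every partial derivative of $N_j$ of order $k$, evaluated at the endpoint, lies in $\mathcal B_{5-k}$.*

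*Proof.* By Lemma 2 and (2), it equals the same derivative of
$$\sum_{u\ \mathrm{inner}}c_u[u]+\sum_{u\ \mathrm{outer}}c_u[1/u]. \tag{5}$$
All arguments in (5) are good at the endpoint. Apply (4) and (3). $\square$

## 4. Proof of the theorem

We now evaluate enough derivatives of $N_1$ and $N_2$.

### The first identity

At both endpoints, $N_1=P_1+9J(X+Y)-f_1(e^X)$. Substitute $X=2i\theta$ and $Y=V+i\theta$. The endpoints $x=1$ and $x=i$ become $(V,\theta)=(L,0)$ and $(\frac L2,\frac\pi4)$. For real $V,\theta$,
$$\begin{aligned}
\operatorname{Re}N_1={}&\tfrac34V^5+\tfrac12(9\theta^2-\pi^2)V^3+\big(\tfrac{63}4\theta^4-\tfrac92\pi^2\theta^2+\tfrac13\pi^4\big)V-21\zeta(5)\\
&-\sum_{k\ge1}\frac{(81+54(-1)^k)\cos2k\theta-\cos6k\theta}{k^5}.
\end{aligned}$$
By the Corollary, the following derivatives of $\operatorname{Re}N_1$ lie in $\mathcal B_n$.
$$\begin{array}{c|c|c|l}
n&\text{derivative}&x&\text{value}\\ \hline
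2&\partial_V^3&1&45L^2-3\pi^2\\
2&\partial_V\partial_\theta^2&1&27L^2-9\pi^2\\
2&\partial_V^2\partial_\theta&i&\frac{27}4\pi L\\
2&\partial_\theta^3&i&\frac{189}4\pi L-432G\\ \hline
3&\partial_V^2&1&15L^3-3\pi^2L\\
3&\partial_V^2&i&\frac{15}8L^3-\frac{21}{32}\pi^2L\\
3&\partial_\theta^2&1&9L^3-9\pi^2L+126\zeta(3)\\
3&\partial_V\partial_\theta&i&\frac{27}{64}(4\pi L^2-3\pi^3)\\ \hline
4&\partial_V&1&\frac1{12}(45L^4-18\pi^2L^2+4\pi^4)\\
4&\partial_V&i&\frac1{3072}(720L^4-504\pi^2L^2+349\pi^4)\\ \hline
5&\text{none}&1&R_1:=\frac34L^5-\frac12\pi^2L^3+\frac13\pi^4L-\frac{403}8\zeta(5)\\
5&\text{none}&i&R_2:=\frac3{128}L^5-\frac7{256}\pi^2L^3+\frac{349}{6144}\pi^4L-\frac{4371}{256}\zeta(5)
\end{array}$$
The first seven lines already give $\pi^2,L^2,\pi L,G\in\mathcal B_2$ and $L^3,\pi^2L,\zeta(3)\in\mathcal B_3$. We need one more relation in weight 3, one in weight 4 and two in weight 5.

### The second identity

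Write $\langle z\rangle=J(\log z)$ and $N_2=P_2+W-U$, where $W$ and $U$ are the outer and unit sums. At $x=1$,
$$\begin{aligned}
W&=\langle4xy\rangle-10\langle2xy\rangle-64\langle wxy\rangle-64\langle\bar wxy\rangle+9\langle xy^2/2\rangle,\\
U&=[4x/y^2]-25[xy/2]-25[2x^2/y]+9[x^2y/2]+9[2x^3/y]+f_2(x).
\end{aligned}$$
The five logarithms in $W$ have the values $3L,\ \ 2L,\ \ \frac L2+\frac{\pi i}4,\ \ \frac L2-\frac{\pi i}4,\ \ L$.

At $x=i$,
$$\begin{aligned}
W&=\langle4xy\rangle-10\langle2xy\rangle+\langle-4x/y^2\rangle-25\langle-2x^2/y\rangle+9\langle-2x^3/y\rangle,\\
U&=-10[2x/y^2]+9[-xy^2/2]+9[-2x^3/y^2]-64\sum_{\gamma=w,\bar w}\big([-\gamma xy]+[-x^2/(\gamma y)]\big)+f_2(x).
\end{aligned}$$
The five logarithms have the values $\frac{5L}2+\frac{3\pi i}4,\ \ \frac{3L}2+\frac{3\pi i}4,\ \ L-\pi i,\ \ \frac L2-\frac{\pi i}4,\ \ \frac L2+\frac{\pi i}4$.

Let $\Delta=\partial_Y-\partial_X$. This operator kills every function of $xy$.

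**Weight 3.** Apply $\partial_Y\Delta$ at $x=i$ and take imaginary parts. The three contributions are
$$\begin{aligned}
P_2:&\quad -\tfrac{45}{32}\pi L^2+\tfrac{495}{128}\pi^3,\\
W:&\quad \operatorname{Im}\big(6J''(L-\pi i)+111J''(\tfrac L2+\tfrac{\pi i}4)\big)=\tfrac{15}{32}\pi L^2+\tfrac{555}{128}\pi^3,\\
-U:&\quad 192\operatorname{Im}\mathrm{Li}_3(-i)=-6\pi^3 .
\end{aligned}$$
Their sum $\frac3{64}(47\pi^3-20\pi L^2)$ lies in $\mathcal B_3$. So does $4\pi L^2-3\pi^3$, and therefore $\pi^3,\pi L^2\in\mathcal B_3$.

**Weight 4.** Apply $\Delta$ at $x=1$. The contributions are
$$\begin{aligned}
P_2:&\quad -\tfrac{195}8L^4+\tfrac{45}4\pi^2L^2-\tfrac{15}{16}\pi^4,\\
W:&\quad 9J'(L)=\tfrac38L^4+\tfrac34\pi^2L^2+\tfrac7{40}\pi^4,\\
-U:&\quad -477\zeta(4)-225\,\mathrm{Li}_4(-1)=-\tfrac{249}{80}\pi^4 .
\end{aligned}$$
Their sum $-\frac18(192L^4-96\pi^2L^2+31\pi^4)$ lies in $\mathcal B_4$. Combine it with the two weight 4 values from the first identity. Since
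$$\det\begin{pmatrix}45&-18&4\\720&-504&349\\192&-96&31\end{pmatrix}=110808\ne0,$$
we get $L^4,\pi^2L^2,\pi^4\in\mathcal B_4$.

**Weight 5.** Let $R_3,R_4\in\mathcal B_5$ be the values of $\operatorname{Re}N_2$ at $x=1$ and $x=i$. To evaluate $W$, use
$$360\operatorname{Re}J(v+\pi i\tau)=3v^5+10(1-3\tau^2)\pi^2v^3+(7-30\tau^2+15\tau^4)\pi^4v .$$
The two values of $-\operatorname{Re}U$ are $481\zeta(5)+\frac{495}2[-1]$ and $\frac{195}2\zeta(5)+848\operatorname{Re}[i]$. The real parts therefore have these coefficients:
$$\begin{array}{cl|cccc}
&&L^5&\pi^2L^3&\pi^4L&\zeta(5)\\ \hline
x=1&P_2&-\frac{15}8&\frac{15}4&-\frac{15}{16}&\frac{4185}{32}\\
&W-U&-\frac35&-\frac{19}{12}&-\frac{517}{480}&\frac{7967}{32}\\
&R_3&-\frac{99}{40}&\frac{13}6&-\frac{967}{480}&\frac{1519}4\\ \hline
x=i&P_2&\frac{15}{256}&-\frac{75}{512}&-\frac{2805}{4096}&\frac{4185}{32}\\
&W-U&\frac{237}{1280}&\frac{377}{1536}&\frac{833}{20480}&\frac{2325}{32}\\
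&R_4&\frac{39}{160}&\frac{19}{192}&-\frac{1649}{2560}&\frac{3255}{16}
\end{array}$$
Thus
$$\begin{pmatrix}24R_1\\6144R_2\\480R_3\\7680R_4\end{pmatrix}
=\begin{pmatrix}1&-3&8&-13\\8&-42&349&-1128\\-66&260&-967&1960\\104&190&-4947&16800\end{pmatrix}
\begin{pmatrix}18L^5\\4\pi^2L^3\\\pi^4L\\93\zeta(5)\end{pmatrix}. \tag{6}$$
The determinant is $6952240\ne0$. Hence $L^5,\pi^2L^3,\pi^4L,\zeta(5)\in\mathcal B_5$, and the theorem is proved. $\blacksquare$

## 5. Explicit formulas

The proof is constructive, because each value computed in §4 equals the corresponding derivative of (5). We illustrate this in weight 5, where Broadhurst's ladders are
$$A=[\tfrac12],\qquad B=16\operatorname{Re}[w],\qquad C=\tfrac1{162}[-\tfrac18]-[-\tfrac12],$$
$$D=\tfrac{16}{81}\operatorname{Re}[\tfrac w2]-\tfrac1{32}[-\tfrac14],\qquad E=\tfrac{16}{625}\operatorname{Re}[\tfrac w4]-\tfrac1{16}[-\tfrac14].$$
Read (5) from the table of arguments and use $[z^2]=16([z]+[-z])$. This gives
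$$\begin{aligned}
R_1&=252A-324C, & R_3&=4058A+16B-3726C-5000E,\\
R_2&=9A-\tfrac94B-\tfrac{81}8D, & R_4&=A+\tfrac{49}2B-\tfrac{2997}4D+\tfrac{3125}4E .
\end{aligned}$$
Eliminating $C,D,E$ gives
$$R_4-74R_2+\tfrac5{32}R_3-\tfrac{115}{64}R_1=\tfrac{387}2\big(B-\tfrac52A\big),$$
which is identity (1). Solving (6) for $\zeta(5)$ gives Broadhurst's formula in the form
$$\tfrac{62651}{576}\,\zeta(5)=16278A+62B-17892C+10899D-25625E .$$

The further relations that [5] reports only numerically, namely one imaginary relation in weight 5 and the ladders of weights 6 to 11, are not part of the theorem and are not addressed here.
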